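\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\hK}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\NA}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ac}{\mathsf a}
\newcommand{\mm}{\mathsf m}

\newtheorem{theorem}{Theorem}[section]
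\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Fomin--Kirillov and Tetrahedral Knot Polynomials\\
as Links--Gould Invariants:\\ A Parabolic Root--Center Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Garoufalidis--Kashaev construction attaches a knot invariant to every
finite-dimensional Nichols algebra. The cases identified so far have diagonal
braiding. We identify the invariants of the two smallest Nichols algebras of
non-abelian indecomposable rack type: the $12$-dimensional Fomin--Kirillov
algebra $\NA_2$ and the $72$-dimensional tetrahedral algebra $\NA_3$. Although
these algebras are defined from the finite groups $\mathbb S_3$ and
$\mathbb A_4$, their invariants come from quantum supergroups. For every knot
$\cK$,
\[
 J_{\NA_2}(\cK;t)=LG^{2,2}_{\cK}(t,e^{\pi i/6})\id,\qquad
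 J_{\NA_3}(\cK;t)=LG^{3,3}_{\cK}(t,e^{\pi i/6})\id .
\]
We first split a Kac module of $U_q(\gl(m|n))$ into a quantum exterior algebra
and a central line. We then show that, modulo negligible morphisms at
$q=e^{\pi i/6}$, the exterior algebra of $\gl(m|m)$ is $\NA_m$ for $m=2,3$.
It follows that both invariants are scalar, are determined by Vassiliev
invariants, and do not determine the genus. The same description gives all
Betti numbers of the tetrahedral algebra and proves that its cohomology ring is
finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite-dimensional Nichols algebra with a scaling automorphism carries a
Yang--Baxter operator $T$, and hence defines a knot invariant \cite{GK}. For a
diagonal braiding one expects to recover a quantum group invariant, since the
algebra then resembles the positive half of a quantum group. The Fomin--Kirillov
algebra on three generators is different. Its braiding is conjugation among the
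transpositions of $\mathbb S_3$, it has rank one, and it has no deformation
parameter. The tetrahedral algebra, built from $3$-cycles in $\mathbb A_4$, is
of the same kind. We ask whether their invariants are new, or whether they too
come from Lie theory. We show that they come from $\gl(2|2)$ and $\gl(3|3)$.

The $R$-matrices to be compared act on spaces of different dimensions: $12$
against $16$, and $72$ against $512$. No change of basis can relate them. The
comparison passes instead through a third operator:
\[
\begin{gathered}
 \text{braiding of a Kac module of }U_q(\gl(m|m))\\
 \xleftrightarrow{\ \text{remove the central line}\ }
 T\text{ for the quantum exterior algebra on }\C^m\ot\C^m\\
 \xrightarrow{\ q=e^{\pi i/6},\ \text{modulo negligible morphisms}\ }
 T\text{ for }\NA_m .
\end{gathered}
\]

The second arrow needs two things. The generating objects on the two sides must
have the same link invariant, and this turns out to be a classical evaluation of
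the HOMFLYPT polynomial. Also, the whole Nichols algebra must be expressible by
tangles whose coefficients have no pole at the root of unity. We obtain this
from the eigenvalues of the quantum symmetrizer, which are products of quantum
hook lengths.

\subsection{Related work and scope}

The invariants $J$ are due to Garoufalidis and Kashaev \cite{GK}. Their
sequence $V_n$ was identified with colored Links--Gould invariants for $n=1$ in
\cite{GHKKST}, for $n=2$ in \cite{GHKKW}, and for all $n$ by Liu \cite{Liu}.
Our strategy is Liu's. One writes the coloring module as a product of a Nichols
object and a central line, and shows that the line contributes only a diagonal
gauge and a crossing scalar. In \cite{Liu} the Nichols algebra lives over a
torus. Here it lives over the even part $\gl_m\oplus\gl_n$, and this is what
allows a non-abelian finite group to appear. Viewing a quantum nilradical as a
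braided Hopf algebra over a Levi subalgebra goes back to Majid \cite{Majid}.

The algebra $\NA_2$ was introduced in \cite{FK,MS}, and $\NA_3$ was found by
Gra\~na \cite{Grana}. See \cite{AHV} for the other known examples. The
Fomin--Kirillov algebras on six or more letters are infinite-dimensional
\cite{AAHLRV}. The knot polynomial of $\NA_2$ is the subject of the recent paper
\cite{GL}. We use no result from that paper, and we fix our own normalization of
$t$. The invariants $LG^{m,n}$ are studied in \cite{DeWit,DIL}. Specializations
of Links--Gould invariants at roots of unity are known to give Alexander and ADO
polynomials \cite{DIL,GHKKST}. We know of none that gives an invariant of
non-diagonal type.

The link evaluations we use are due to Lickorish and Millett \cite{LM}. Their
relation with Fox $3$-colorings is discussed in \cite{Prz}. Building a category
from a link invariant by discarding negligible morphisms is a standard
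construction \cite{TW}, and semisimplification is applied to contragredient Lie
algebras in \cite{APS}.

Etingof and Ostrik conjectured that finite tensor categories have finitely
generated cohomology \cite{EO}. For Nichols algebras, finite generation is known
for large families of diagonal type \cite{AAPW} and for $\NA_2$ \cite{SV}. We
know of no earlier determination of the cohomology of $\NA_3$.

We work in characteristic zero and treat $\NA_2$ and $\NA_3$ only. We make no
claim about the remaining examples of rack type.

\subsection{Main results}

Put $\zeta=e^{\pi i/6}$. Let $LG^{m,n}_{\cK}(t,q)$ be the invariant defined by
the $2^{mn}$-dimensional Kac module of $U_q(\gl(m|n))$ with highest weight
$(0,\dots,0\,|\,\alpha,\dots,\alpha)$. Here $t=q^{-2\alpha}$, and the unknot has
value $1$. Let $J_{\NA}(\cK;t)\in\End(\NA)[t^{\pm1}]$ be the
Garoufalidis--Kashaev invariant for the automorphism that multiplies generators
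by $t$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $m\in\{2,3\}$. For every oriented knot $\cK$, the invariant
$LG^{m,m}_{\cK}(t,q)$ is a Laurent polynomial in $t$ whose coefficients are
regular at $q=\zeta$, and
\[
 J_{\NA_m}(\cK;t)=LG^{m,m}_{\cK}(t,\zeta)\,\id_{\NA_m}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The Fomin--Kirillov and tetrahedral invariants are scalar. Knots with the same
Vassiliev invariants have the same values of both. Both are unchanged by
orientation-preserving Conway mutation, so neither determines the Seifert genus.
\end{corollary}

The two arrows above correspond to the next two theorems. In them, $V$ is the
$mn$-dimensional odd module \eqref{eq:V} over $U_q(\gl_m\oplus\gl_n)$, and
$B=\NA(V)$.

\begin{theorem}[Root--center factorization]\label{thm:factor}
Let $m,n\ge1$. As a module over the even part, the Kac module is
$K\cong L\ot B$ with $L$ one-dimensional. The isomorphism can be chosen so that
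the braiding of $K$ satisfies
\[
 (\gamma\ot1)\,c^{\fg}_{K,K}\,(\gamma\ot1)^{-1}=q^{-n\alpha^2}\,T,
 \qquad \gamma=q^{-\alpha\deg}.
\]
Consequently $J_B(\cK;t)=LG^{m,n}_{\cK}(t,q)\id_B$.
\end{theorem}

\begin{theorem}[Transport to finite groups]\label{thm:transport}
Let $m=n\in\{2,3\}$. The Hopf algebra $B$ lies in the category $\cS$ generated
by $V$-colored tangles with coefficients regular at $\zeta$. There is a braided
monoidal functor $F$ on $\cS$ which specializes $q$ to $\zeta$ and satisfies
$F(B)\cong\NA_m$. In particular $\NA_m$ has Hilbert series
$\prod_{i,j=1}^m(1+\zeta^{2(i-j)}z)$.
\end{theorem}

For a partition $\lambda$ with at most $m$ rows, put $x_i=\lambda_i+m-i$ and
\begin{equation}\label{eq:dl}
 d_\lambda=\prod_{i<j}\frac{\sin(\pi(x_i-x_j)/6)}{\sin(\pi(j-i)/6)},\qquad
 \ell(\lambda)=\sum_{i<j}\Bigl\lfloor\frac{x_i-x_j}6\Bigr\rfloor .
\end{equation}

\begin{theorem}[Cohomology]\label{thm:cohomology}
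For $m\in\{2,3\}$ the algebra $\Ext_{\NA_m}(\C,\C)$ is finitely generated. Its
component of cohomological degree $i$ and internal degree $k$ has dimension
$\sum d_\lambda^2$. The sum runs over the partitions $\lambda$ of $k$ with at
most $m$ rows and $k-2\ell(\lambda)=i$.
\end{theorem}

\subsection{Outline of the proof}

Section~\ref{sec:T} characterizes $T$ by a linearity property and records how
the long-knot invariant behaves under gauges and functors.
Section~\ref{sec:exterior} diagonalizes the symmetrizer of $V$. In
Section~\ref{sec:kac} we extract the lowering operators of $U_q(\gl(m|n))$ from
the braiding with the vector representation, and prove
Theorem~\ref{thm:factor}. The functor $F$ is built in
Section~\ref{sec:transport}. Section~\ref{sec:knots} proves
Theorem~\ref{thm:main} and its corollary. Section~\ref{sec:cohomology} computes
the cohomology with tilting modules.

\section{Conventions}

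Let $\hK=\C((h))$, $q=e^h$, and $[k]=(q^k-q^{-k})/(q-q^{-1})$. We fix an
irrational real number $\alpha$. Then $q$ and $t=q^{-2\alpha}$ are algebraically
independent over $\C$, so $t$ may be treated as an indeterminate. Let
$A\subset\C(q)$ be the ring of rational functions that are regular at $\zeta$.

For an object $V$ with braiding $c$, let $\Omega_k=\sum_{w\in\mathbb S_k}c_w$ be
the sum of the positive braid lifts of the permutations. The Nichols algebra is
$\NA(V)=\bigoplus_kV^{\ot k}/\ker\Omega_k$. Recall that $\Omega_k$ is also the
$(1,\dots,1)$-component of the iterated coproduct of the tensor algebra.

Let $X_2$ be the class of transpositions in $\mathbb S_3$, and $X_3$ a class of
$3$-cycles in $\mathbb A_4$. As racks they are $\mathbb F_3$ and $\mathbb F_4$
with $x\triangleright y=(1-\omega)x+\omega y$, where $\omega$ has order $m=2$
and $m=3$ respectively. Let $W_m$ have basis $\{e_x\}_{x\in X_m}$ and braiding
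\[
 c(e_x\ot e_y)=-e_{x\triangleright y}\ot e_x .
\]
Then $\NA_m=\NA(W_m)$. We regard $W_m$ as the permutation Yetter--Drinfeld
module placed in odd degree. It has trivial twist and dimension $-|X_m|$.

We write $P_{\cL}(a)$ for the framed HOMFLYPT polynomial, with skein relation
$P_+-P_-=(q-q^{-1})P_0$, curl factor $a$, and unknot value
$(a-a^{-1})/(q-q^{-1})$.

\section{The braid operator of a Nichols algebra}\label{sec:T}

\subsection{A characterization of $T$}

Let $B=\NA(V)$ be finite-dimensional, with product $\mm$, and let
$\varphi=t^{\deg}$. The twisted adjoint action
$\tri=\mm(\mm\ot1)(\varphi S\ot1\ot1)(c\ot1)(1\ot\Delta)$ is a right action of
$B$ on itself \cite{GK}. Generators act by
\[
 \ac=\mm\,(1-t\,c_{B,V})\colon B\ot V\to B,
\]
where $1-t\,c_{B,V}$ is read as a map to $B\ot B$. The Garoufalidis--Kashaev
operator, in the form used in \cite{Liu}, is
\begin{equation}\label{eq:T}
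 T=(\varphi\ot\tri)(c\ot1)(1\ot\Delta)\in\End(B\ot B).
\end{equation}
Define $\ac_2\colon B\ot B\ot V\to B\ot B$ by
\begin{equation}\label{eq:a2}
 \ac_2=1\ot\ac+t\,(\ac\ot1)(1\ot c_{B,V}).
\end{equation}

\begin{lemma}\label{lem:unique}
Suppose that $t$ is transcendental over the field of definition of $B$. Then
$b\mapsto1\tri b$ is a graded bijection of $B$. Moreover, $T$ is the only linear
map with
\[
 T\ac_2=\ac_2(T\ot1),\qquad T(b\ot1)=1\ot b\quad(b\in B).
\]
\end{lemma}

\begin{proof}
The map $b\mapsto1\tri b$ is polynomial in $t$ and is the identity at $t=0$, so
it is bijective. Hence $B^{k+1}=\ac(B^k\ot V)$. By \eqref{eq:a2} and induction on
the degree of the second factor, $B\ot1$ generates $B\ot B$ under $\ac_2$. This
gives uniqueness.

The identity $T(b\ot1)=1\ot b$ is clear. Since $\Delta$ is multiplicative and
$V$ is primitive,
\[
 \Delta\ac=\Bigl[(\ac\ot1)(1\ot c_{B,V})+1\ot\mm
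 -t\,(1\ot\mm)(c_{V,B}c_{B,V}\ot1)(1\ot c_{B,V})\Bigr](\Delta\ot1).
\]
Insert this into $T(1\ot\ac)$. Use the naturality of $c$, the associativity of
$\tri$, and $\varphi\ac=t\,\ac(\varphi\ot1)$. The three terms become, in order,
\[
 t\,(\ac\ot1)(1\ot c_{B,V})(T\ot1),\qquad (1\ot\ac)(T\ot1),\qquad
 -t\,T(\ac\ot1)(1\ot c_{B,V}).
\]
Moving the third term to the other side gives $T\ac_2=\ac_2(T\ot1)$.
\end{proof}

\subsection{Long knots, functors and gauges}

A long-knot diagram is \emph{normal} if all its extrema are traversed from right
to left, and \emph{balanced} if its writhe is zero. Every knot has a balanced
normal diagram $D$.

Let $R$ be a Yang--Baxter operator on an object $Y$ of a rigid monoidal category.
Assign evaluation and coevaluation to the extrema of $D$, and $R^{\pm1}$ to its
upward crossings. The other crossings are obtained from these by bending legs and
taking inverses. If those inverses exist, the result is a knot invariant
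$J_R(D)\in\End(Y)$ \cite{Kashaev,GK}. We put $J_B(\cK;t)=J_T(D)$. Two facts are
immediate from the construction.
\begin{enumerate}
\item[(J1)] A monoidal functor $F$ carries $J_R(D)$ to $J_{F(R)}(D)$.
\item[(J2)] If $R=c_{Y,Y}$ in a ribbon category, then $J_R(D)$ is the
Reshetikhin--Turaev invariant of the zero-framed long knot.
\end{enumerate}

\begin{lemma}\label{lem:inverses}
The inverses needed for $J_T(D)$ exist. They are Laurent polynomials in $t$ whose
coefficients are sums of composites of the graded structure maps of $B$,
braidings and their inverses, and duality maps.
\end{lemma}

\begin{proof}
In \eqref{eq:T}, the term in which $\Delta$ contributes $b\ot1$ is
$T_0=(\varphi\ot1)c$. Every other term strictly raises the degree along one
strand and lowers it along the other, always in the same direction. As $B$ has
bounded degree, $T^{-1}$ is a finite geometric series, again triangular, with
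leading term $T_0^{-1}$. Bending legs preserves this triangular form. The bent
versions of $T_0^{\pm1}$ are invertible, being mixed braidings composed with
powers of $\varphi$. The same series therefore gives the remaining inverses.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $\gamma$ be an automorphism of $Y$ such that $\gamma\ot\gamma$ commutes with
$R$, and let $\kappa$ be a nonzero scalar. Put
$R'=\kappa(\gamma\ot1)R(\gamma\ot1)^{-1}$. For balanced normal $D$, the operators
$J_{R'}(D)$ and $J_R(D)$ are conjugate.
\end{lemma}

\begin{proof}
The scalar contributes $\kappa^{\operatorname{wr}(D)}=1$. Number the regions of
$D$ so that the number on the left of each edge exceeds the number on its right
by one. Give each edge the number $r$ on its right, and change basis on that edge
by $\gamma^r$, using the dual change on downward segments. Extrema are
unaffected. At an upward crossing the left edges carry $r+1$ and the right edges
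carry $r$, so $R^{\pm1}$ is conjugated by $\gamma\ot1$. The other crossings follow
by bending and inverting. The two ends of $D$ carry the same number.
\end{proof}

\section{The quantum exterior algebra}\label{sec:exterior}

Let $\fg=\gl(m|n)$ and $\fl=\gl_m\oplus\gl_n$, with weight form
$(\epsilon_i,\epsilon_j)=\delta_{ij}=-(\delta_i,\delta_j)$. We use
finite-dimensional weight supermodules over $U_h(\fg)$ and $U_h(\fl)$, with
scalars extended to $\hK$. Their braidings are written $c^{\fg}$ and $c$. In both
cases the $R$-matrix has Cartan part $q^{(\cdot,\cdot)}$ and has its lowering
operators in the first factor \cite{KT}.

The vector representation restricts to $\fl$ as $E=E_0\oplus E_1$, with
$E_0=\hK^{m|0}$ and $E_1=\hK^{0|n}$. On each summand $(c-q)(c+q^{-1})=0$, and the
double braiding between the two summands is trivial. Their link invariants are
$P_{\cL}(q^m)$ and $P_{\cL}(q^{-n})$. Put
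\begin{equation}\label{eq:V}
 V=E_1\ot E_0^*,\qquad B=\NA(V).
\end{equation}
Since $P$ is unchanged by reversing all orientations, the link invariant of $V$
is
\begin{equation}\label{eq:linkV}
 \langle\cL\rangle_V=P_{\cL}(q^m)\,P_{\cL}(q^{-n}).
\end{equation}

\begin{proposition}\label{prop:symmetrizer}
The operator $\Omega_k$ on $V^{\ot k}$ is diagonalizable. Its nonzero eigenvalues
are indexed by the partitions $\lambda$ of $k$ inside the $m\times n$ rectangle,
and have the form
\[
 \theta_\lambda=f^\lambda q^{N_\lambda}\prod_{u\in\lambda}[\operatorname{hook}(u)],
\]
with $f^\lambda$ a positive integer and $N_\lambda\in\mathbb Z$. Up to parity,
$B^k\cong\bigoplus_\lambda V^{(n)}_{\lambda'}\boxtimes(V^{(m)}_\lambda)^*$, where
$V^{(r)}_\lambda$ is the simple $\gl_r$-module of highest weight $\lambda$. In
particular $\dim B=2^{mn}$.
\end{proposition}

\begin{proof}
Identify $V^{\ot k}$ with $E_1^{\ot k}\ot(E_0^*)^{\ot k}$. Both factors are
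modules over the Hecke algebra, with standard basis $\{H_w\}$, and
$\Omega_k=\sum_wH_w\ot H_w$. By Schur--Weyl duality, the simple Hecke module
$S^\lambda$ occurs in $(E_0^*)^{\ot k}$ with multiplicity space
$(V_\lambda^{(m)})^*$. It occurs in $E_1^{\ot k}$ with multiplicity space
$V^{(n)}_{\lambda'}$.

After extending scalars, choose bases of the $S^\lambda$ in which $H_{w^{-1}}$ is
the transpose of $H_w$. The Schur relations \cite[Chapter~7]{GP} then say
\[
 \sum_w(H_w|_{S^\lambda})_{ij}\,(H_w|_{S^\mu})_{ab}
 =\delta_{\lambda\mu}\,\delta_{ia}\,\delta_{jb}\,s_\lambda .
\]
Here the Schur element $s_\lambda$ is a power of $q$ times the product of the
quantum hook lengths \cite[Chapter~10]{GP}. Thus $\Omega_k$ vanishes on
$S^\lambda\ot S^\mu$ for $\lambda\ne\mu$. On $S^\lambda\ot S^\lambda$ it has rank
one and trace $s_\lambda\dim S^\lambda\ne0$. This proves the first two assertions.
The last follows from the dual Cauchy identity.
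\end{proof}

\section{The root--center factorization}\label{sec:kac}

Let $L$ be the even one-dimensional $\fl$-module of weight $\alpha\sum_j\delta_j$.
For a one-dimensional $\fl$-module $L'$ let $K(L')$ be the Kac module induced
from it, and put $K=K(L)$. We grade Kac modules, $E$, and their tensor products
so that odd lowering operators have degree $1$ and highest vectors have degree
$0$. We use the following standard facts \cite{KT,Zhang}.
\begin{enumerate}
\item[(Q1)] $K(L')$ is free of rank one over the quantum odd nilradical, and has
dimension $2^{mn}$. Since $\alpha$ is irrational, $K$ is typical, hence simple.
\item[(Q2)] $c^{\fg}_{M,N}$ is the sum of $c_{M,N}$ and of terms that raise the
degree in $M$ by some $j>0$ and lower the degree in $N$ by $j$.
\item[(Q3)] For $N=E$, the matrix entry of $c^{\fg}_{M,E}$ from $e_{m+1}$ to $e_m$
is the odd simple lowering operator times an invertible Cartan factor.
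\end{enumerate}

\subsection{Lowering operators from the braiding}

By (Q2), $c^{\fg}_{M,E}$ has a single off-diagonal block
$u_M\colon M\ot E_1\to E_0\ot M$. Define
\[
 \varrho_M=(1\ot\ev)\bigl(c_{M,E_0}^{-1}u_M\ot1_{E_0^*}\bigr)\colon M\ot V\to M .
\]
This map is $\fl$-linear and commutes with all $\fg$-module maps.

\begin{lemma}\label{lem:leibniz}
$\varrho_{M\ot N}=1\ot\varrho_N+(\varrho_M\ot1)(1\ot c_{N,V})$.
\end{lemma}

\begin{proof}
The hexagon axiom for $c^{\fg}$ gives
\[
 u_{M\ot N}=(c_{M,E_0}\ot1)(1\ot u_N)+(u_M\ot1)(1\ot c_{N,E_1}).
\]
Apply $c_{M\ot N,E_0}^{-1}$ and evaluate against $E_0^*$. The first term becomes
$1\ot\varrho_N$. In the second term use
$(1\ot\ev)(c_{N,E_0}^{-1}\ot1)=(\ev\ot1)(1\ot c_{N,E_0^*})$.
\end{proof}

Thus every $M$ is a right module over the tensor algebra of $V$, and tensor
products are formed with its braided coproduct.

\begin{proposition}\label{prop:kac}
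The action on the highest vector induces an isomorphism $L\ot B\to K$.
\end{proposition}

\begin{proof}
Let $\pi_k\colon L\ot V^{\ot k}\to K$ be the action map. For any one-dimensional
$L'$, the map $\varrho\colon L'\ot V\to K(L')$ is nonzero by (Q1) and (Q3). It is
injective because $L'\ot V$ is simple.

Let $\mathbf1$ be the trivial $\fl$-module. The universal property of $K$ gives a
module map $K\to K\ot K(\mathbf1)^{\ot(k-1)}$ which sends the highest vector to
the product of the highest vectors. Compose $\pi_k$ with this map and project to
multidegree $(1,\dots,1)$. By Lemma~\ref{lem:leibniz}, the result is
$1_L\ot\Omega_k$ followed by an injection. Hence
$\ker\pi_k\subset L\ot\ker\Omega_k$, and
\[
 2^{mn}=\dim K\ \ge\ \sum_k\operatorname{rank}\pi_k\ \ge\
 \sum_k\operatorname{rank}\Omega_k=2^{mn}.
\]
Equality holds throughout.
\end{proof}

\subsection{Removing the central line}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
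By Lemma~\ref{lem:unique}, $b\mapsto1\tri b$ identifies the regular right module
$B$ with $(B,\tri)$. Together with Proposition~\ref{prop:kac}, this gives
$K\cong L\ot B$ with $\varrho_K=1_L\ot\ac$.

Root vectors act on $L$ by zero, so braidings with $L$ are given by the Cartan
part alone. The weights of $V$ are $\delta_j-\epsilon_i$. Therefore
\[
 c_{L,L}=q^{-n\alpha^2},\qquad c_{V,L}\,c_{L,V}=q^{-2\alpha}=t,
\]
and $c_{B,L}$ is the flip composed with $\gamma=q^{-\alpha\deg}$. Put
\[
 G=1\ot c_{B,L}\ot1\colon K\ot K\longrightarrow L\ot L\ot B\ot B .
\]
After identifying $L$ with $\hK$, this is $\gamma\ot1$.

In the second term of Lemma~\ref{lem:leibniz}, $V$ crosses the second copy of $L$
before it acts. The map $G$ then takes $V$ across that copy once more. The two
crossings contribute $t$. So $G$ carries $\varrho_{K\ot K}$ to $\ac_2$, and
$Gc^{\fg}_{K,K}G^{-1}$ commutes with $\ac_2$.

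By (Q2), $c^{\fg}_{K,K}$ agrees on $K\ot L$ with
$c_{L\ot B,L}=(c_{L,L}\ot1)(1\ot c_{B,L})$. Hence $Gc^{\fg}_{K,K}G^{-1}$ sends
$b\ot1$ to $q^{-n\alpha^2}\,1\ot b$. Lemma~\ref{lem:unique} now gives
$Gc^{\fg}_{K,K}G^{-1}=q^{-n\alpha^2}T$.

By (J2) and (Q1), the long-knot operator of $c^{\fg}_{K,K}$ is
$LG^{m,n}_{\cK}\id$. Lemma~\ref{lem:gauge} gives the same value for $T$.
\end{proof}

\section{Transport to finite groups}\label{sec:transport}

From now on $m=n\in\{2,3\}$ and $W=W_m$.

\subsection{The two link invariants}

Let $\Sigma_r(\cL)$ be the $r$-fold cyclic branched cover of an oriented link
with $\#\cL$ components. Lickorish and Millett \cite{LM} proved the following two
evaluations.
\begin{enumerate}
\item[(i)] The Jones polynomial at $e^{\pm\pi i/3}$ has squared modulus
$|H_1(\Sigma_2(\cL);\mathbb F_3)|$.
\item[(ii)] The HOMFLYPT specialization with $P_++P_-=P_0$ has squared modulus
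$|H_1(\Sigma_3(\cL);\mathbb F_2)|$.
\end{enumerate}
In both statements the unknot has value $1$.

\begin{proposition}\label{prop:links}
For every framed oriented link,
$\langle\cL\rangle_V\big|_{q=\zeta}=\langle\cL\rangle_W$.
\end{proposition}

\begin{proof}
On the group side, $\langle\cL\rangle_W=(-1)^{\#\cL}\col(\cL)$, where $\col$
counts the colorings by $X_m$. The colorings form the dual space of the unreduced
Alexander module specialized at $\omega$. The reduced module, specialized in this
way, is $H_1(\Sigma_m(\cL);\mathbb F_p)$, with $p=3$ for $m=2$ and $p=2$ for
$m=3$. Thus
\[
 \col(\cL)=|X_m|\cdot|H_1(\Sigma_m(\cL);\mathbb F_p)| .
\]

As a Laurent polynomial in $a$ and $z=q-q^{-1}$, $P_{\cL}$ has integer
coefficients, and its exponents of $z$ are congruent to $\#\cL$ modulo $2$. At
$q=\zeta$ we have $z=i$. Hence
$P_{\cL}(\zeta^{-m})=(-1)^{\#\cL}\overline{P_{\cL}(\zeta^m)}$, and
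\eqref{eq:linkV} becomes $(-1)^{\#\cL}|P_{\cL}(\zeta^m)|^2$.

The framing factor has modulus one. The unknot has value $[m]$, and
$[m]^2=|X_m|$ at $\zeta$. For $m=2$ the normalized polynomial is the one in (i).
For $m=3$ we have $a=z=i$, and it is the one in (ii). So
$|P_{\cL}(\zeta^m)|^2=\col(\cL)$.
\end{proof}

\subsection{The functor}

Consider the category whose objects are tensor words in $V$ and $V^*$, and whose
morphisms are the $A$-linear combinations of operators of framed oriented
tangles. Let $\cS$ be obtained from it by adjoining direct sums and images of
idempotents. It is a rigid braided subcategory of the category of
$U_h(\fl)$-modules. Write $\Theta_V$ and $\Theta_W$ for the operators of a tangle
$\Theta$ colored by $V$ and by $W$.

\begin{proposition}\label{prop:functor}
The rule
$F\bigl(\sum_ia_i(\Theta_i)_V\bigr)=\sum_ia_i(\zeta)(\Theta_i)_W$ defines a
braided monoidal functor on $\cS$. It preserves duality maps, and it preserves
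traces after $q$ is set equal to $\zeta$. Moreover, $F(f)=0$ if and only if the
trace of $gf$ vanishes at $\zeta$ for every morphism $g$ in the opposite
direction.
\end{proposition}

\begin{proof}
Let $f=\sum_ia_i(\Theta_i)_V$ and $f'=\sum_ia_i(\zeta)(\Theta_i)_W$. By
Proposition~\ref{prop:links}, for every tangle $\Theta$ the trace of $\Theta_Vf$
specializes to the supertrace of $\Theta_Wf'$. On a fixed tensor word, the
supertrace is the ordinary trace up to one sign.

Up to an overall sign, $\Theta_W$ is the integer matrix that counts colorings with
prescribed boundary colors. Reflecting $\Theta$ in a horizontal plane and
reversing its orientation transposes this matrix. So the adjoint $f'^*$ is a
linear combination of tangle operators. If all the traces above vanish, then
$\operatorname{tr}(f'^*f')=0$, and $f'=0$. The converse is clear.

In particular $f=0$ implies $f'=0$, so $F$ is well defined. It respects the
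stated structure by construction, and it extends to sums and images.
\end{proof}

\subsection{The Nichols algebra is made of tangles}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
A partition inside the $m\times m$ square has hook lengths at most $2m-1\le5$,
and $[1],\dots,[5]$ are nonzero at $\zeta$. So every eigenvalue $\theta_\lambda$
in Proposition~\ref{prop:symmetrizer} is a unit of $A$. Therefore
\[
 p_k=1-\prod_{|\lambda|=k}\bigl(1-\theta_\lambda^{-1}\Omega_k\bigr)
\]
is a morphism of $\cS$. It is the projector onto the image of $\Omega_k$ along its
kernel, and it is zero for $k>m^2$.

Identify $B^k$ with the image of $p_k$. The product $B^a\ot B^b\to B^{a+b}$ is
$p_{a+b}$. The corresponding component of the coproduct is a sum of shuffle braids
followed by $p_a\ot p_b$. The antipode is a signed half twist followed by $p_k$.
Thus $B$ is a Hopf algebra in $\cS$.

We have $p_k\in\Omega_kA[\Omega_k]$ and $\Omega_kp_k=\Omega_k$. Both relations
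survive under $F$. So $F(p_k)$ is an idempotent whose kernel is the kernel of the
symmetrizer of $W$. Hence $F(B^k)\cong\NA(W)^k$. The structure maps are given by
the same braids on both sides, so $F(B)\cong\NA_m$ as graded Hopf algebras.

Finally, $F$ preserves traces, so $\dim\NA_m^k$ is $(-1)^k$ times the quantum
dimension of $B^k$ at $\zeta$. Proposition~\ref{prop:symmetrizer} and the dual
Cauchy identity give the Hilbert series.
\end{proof}

Explicitly, the two series are $(1+z)^2(1+z+z^2)$ and
$(1+z)^3(1+z+z^2)^2(1-z+z^2)$. We recover the dimensions $12$ and $72$ without
presenting either algebra.

\section{Identification of the knot invariants}\label{sec:knots}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:transport} and Lemma~\ref{lem:inverses}, $J_B(\cK;t)$ is a
Laurent polynomial in $t$ with coefficients in $\End_{\cS}(B)$. By
Theorem~\ref{thm:factor} it equals $LG^{m,m}_{\cK}\id_B$. Restriction to $B^0$
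shows that $LG^{m,m}_{\cK}\in A[t^{\pm1}]$. As $t$ is transcendental over $\C(q)$,
the equality holds for each power of $t$ separately. Now apply $F$. It carries the
operator \eqref{eq:T} of $B$ to that of $\NA_m$, and (J1) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Scalarity is part of Theorem~\ref{thm:main}.

The braiding of $K$ reduces to the super flip modulo $h$. So each coefficient of
the $h$-expansion of $LG^{m,m}_{\cK}(q^{-2\alpha},q)$ is a Vassiliev invariant, by
the argument of \cite{BL}. This expansion determines $LG^{m,m}_{\cK}(t,q)$,
because $q$ and $t$ are algebraically independent. It therefore determines the
value at $q=\zeta$.

The module $K\ot K$ is filtered by the Kac modules induced from the simple
summands of $L\ot L\ot B$. These are pairwise non-isomorphic by
Proposition~\ref{prop:symmetrizer}, and they are typical because $\alpha$ is
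irrational. So $K\ot K$ is multiplicity-free and $\End(K\ot K)$ is commutative.
Draw a Conway tangle with both incoming ends at the bottom. The
orientation-preserving mutation conjugates its operator by $c^{\fg}_{K,K}$, and
so does not change it. This is the argument of \cite{MC}. With suitable
orientations, the Kinoshita--Terasaka and Conway knots differ by such a mutation
\cite{KL}. Their genera are $2$ and $3$ \cite{Gabai}.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

In this section $q=\zeta$. We compute the cobar complex of $\NA_m$ from the Koszul
dual of $B$.

\subsection{Tilting modules}

Consider finite-dimensional modules over Lusztig's form of
$U_{\zeta^{\pm1}}(\gl_m)$. Let $\nabla(\lambda)$ be the induced module with
dominant highest weight $\lambda$. The formulas \eqref{eq:dl} make sense for every
such $\lambda$. Call $\lambda$ \emph{regular} if $d_\lambda\ne0$. In that case its
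orbit under the dot action of the affine Weyl group contains exactly one dominant
weight $\bar\lambda$ with $\ell(\bar\lambda)=0$. We use the following results
\cite{AP,Donkin,Gruber,Wenzl}, together with the linkage and translation
principles.
\begin{enumerate}
\item[(T1)] Tilting modules, and modules with a good filtration, are closed under
tensor products. The bounded homotopy category of tilting modules is monoidally
equivalent to the bounded derived category.
\item[(T2)] The quotient of the tilting category by its negligible morphisms is a
semisimple unitary ribbon category. Its simple objects are the $\nabla(\lambda)$
with $\lambda$ regular and $\ell(\lambda)=0$. All other indecomposable tilting
modules become zero.
\end{enumerate}

Given a module or a bounded complex $M$, replace it by a tilting complex, pass to
the quotient, and take cohomology. Call the result $\cH(M)$. By (T1) and (T2),
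$\cH$ has long exact sequences and satisfies the K\"unneth formula. The same
definition applies to the two factors of $U_\zeta(\fl)$ together, and it respects
outer tensor products. We write $\overline{\cT}$ for the semisimple quotient in
that case. The first lemma is standard; compare \cite{Gruber}.

\begin{lemma}\label{lem:nabla}
If $\lambda$ is not regular, then $\cH(\nabla(\lambda))=0$. If it is regular, then
$\cH(\nabla(\lambda))$ is the simple object $\nabla(\bar\lambda)$ placed in degree
$-\ell(\lambda)$. Its dimension is $|d_\lambda|$.
\end{lemma}

\begin{proof}
In the first case $\nabla(\lambda)$ has a tilting resolution within its linkage
class, and all terms are negligible. If $\lambda$ is regular with
$\ell(\lambda)=0$, there is nothing to prove. Otherwise choose a wall of the
alcove of $\lambda$ that separates it from the fundamental alcove. Let $s$ be the
reflection in this wall, and let $\nu$ be a weight on this wall and on no other.
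Translation from the wall gives an exact sequence
\[
 0\to\nabla(s\cdot\lambda)\to M\to\nabla(\lambda)\to0,
\]
in which $M$ is a summand of the product of $\nabla(\nu)$ with a tilting module.
Hence $\cH(M)=0$. Since $\ell(s\cdot\lambda)=\ell(\lambda)-1$, induction applies.
The dimension is given by Weyl's formula.
\end{proof}

\begin{lemma}\label{lem:length}
Let $\nu<\nu'$ in the dominance order be regular dominant weights in one orbit.
Then $\ell(\nu)<\ell(\nu')$.
\end{lemma}

\begin{proof}
For $m=2$ this is clear, so let $m=3$. Write the shifted coordinates of $\nu$ as
$x_i=6k_i+r_i$ with $0\le r_i<6$, and use primes for $\nu'$. The residues $r_i$
are distinct, and the $r_i'$ are a permutation of them. We have
$\ell(\nu)=2(k_1-k_3)-\iota$, where $\iota=\#\{i<j:r_i<r_j\}$. Dominance gives
$x_1\le x_1'$ and $x_3\ge x_3'$. So $e=(k_1'-k_1)+(k_3-k_3')$ is a sum of two
nonnegative terms, and $\ell(\nu')-\ell(\nu)=2e+\iota-\iota'$.

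If $e\ge2$, use $\iota'\le3$. Suppose $e=1$. If $k_1=k_1'$, then $r_1\le r_1'$.
The pairs containing the index $1$ then contribute at least as much to $\iota$ as
to $\iota'$, so $\iota\ge\iota'-1$. If $k_3=k_3'$, argue in the same way with the
index $3$.

Suppose $e=0$. Then $r_1\le r_1'$ and $r_3\ge r_3'$, and one of these is strict.
Rank the three residues by size. The rank of $r_3$ minus the rank of $r_1$ is
$-2,-1,1$ or $2$, and $\iota$ is $0,1,2$ or $3$ respectively. Hence
$\iota>\iota'$.
\end{proof}

Let $\omega_j=(1^j,0^{m-j})$.

\begin{lemma}\label{lem:cartan}
Let $\mu$ be $\omega_m$, or $6\omega_j$ with $j<m$. If $\lambda$ is regular, then
the Cartan product $\nabla(\mu)\ot\nabla(\lambda)\to\nabla(\lambda+\mu)$ induces
an isomorphism on $\cH$.
\end{lemma}

\begin{proof}
For $\mu=\omega_m$ the product is itself an isomorphism. Let $\mu=6\omega_j$. Then
$\mu$ and $\lambda+\mu$ are regular, and
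$d:=\ell(\lambda+\mu)=\ell(\lambda)+\ell(\mu)$. So both sides have $\cH$
concentrated in degree $-d$.

Translation by $\mu$ normalizes the affine Weyl group. It therefore induces a
signed permutation $\tau$ of the simple objects, with
$[\cH\nabla(\nu+\mu)]=\tau[\cH\nabla(\nu)]$ for Euler classes. This holds for all
weights $\nu$, if Euler classes are extended antisymmetrically. Apply the
Brauer--Klimyk formula, summing over the weights $\eta$ of $\nabla(\lambda)$ with
multiplicity:
\[
 [\cH(\nabla(\mu)\ot\nabla(\lambda))]=\sum_\eta[\cH\nabla(\mu+\eta)]
 =\tau\sum_\eta[\cH\nabla(\eta)]=\tau[\cH\nabla(\lambda)]
 =[\cH\nabla(\lambda+\mu)].
\]
So the source and the target have the same simple object $Y$ as cohomology.

The Cartan product is surjective, and its kernel $N$ has a good filtration with
weights $\nu<\lambda+\mu$. A section $\nabla(\nu)$ can contribute $Y$ to
$\cH^{-d}(N)$ only if $\nu$ is in the orbit of $\lambda+\mu$ and $\ell(\nu)=d$.
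Lemma~\ref{lem:length} excludes this. The induced map $Y\to Y$ is therefore
injective, hence an isomorphism.
\end{proof}

\subsection{The cobar complex}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
\emph{Step 1: passing to $\overline{\cT}$.} Let $C$ be the reduced cobar complex
of $B$, with the concatenation product. In each internal degree it is a bounded
complex in $\cS$, and $\Ext_{\NA_m}(\C,\C)=H^*(F(C))$.

Tangle operators have entries in $\mathbb Z[q^{\pm1}]$, and tensor words in $V$
and $V^*$ are tilting at $\zeta$. So specialization gives a second functor
$F'\colon\cS\to\overline{\cT}$. The parity of $V$ affects tangle operators only by
signs. By unitarity in (T2), the proof of Proposition~\ref{prop:functor} applies
to $F'$ as well. Hence $F$ and $F'$ annihilate the same morphisms.

They therefore factor, by faithful monoidal functors, through one quotient of
$\cS$. After idempotent completion this quotient is semisimple, since $F$
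identifies its endomorphism algebras with finite-dimensional $*$-algebras of
matrices. So the dimensions of the cohomology of $C$, and the surjectivity of
products in it, can be tested in $\overline{\cT}$.

\emph{Step 2: Koszul duality.} Let $B_\zeta$ be the specialization of $B$. It has
dimension $2^{m^2}$ and is generated in degree one. Its quadratic relations
$\ker(1+c)$ are those of the quantum exterior algebra of $m\times m$ matrices.
That algebra has a PBW basis of $2^{m^2}$ elements \cite{Manin}, so it equals
$B_\zeta$. In particular $B_\zeta$ is Koszul. Its quadratic dual is the quantum
matrix algebra $\mathcal O=\bigoplus_k\mathcal O^k$, which is a domain.

The natural algebra map $C\to\mathcal O$ is thus a quasi-isomorphism, where
$\mathcal O^k$ sits in cohomological degree $k$. We obtain an isomorphism of
algebras
\[
 H^*(F'(C))\cong\bigoplus_k\cH(\mathcal O^k)[-k].
\]

\emph{Step 3: Betti numbers.} By the quantum Cauchy formula \cite{HH,Donkin},
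$\mathcal O^k$ has a good filtration with one section
$\nabla(\lambda)\boxtimes\nabla(\lambda^*)$ for each partition $\lambda$ of $k$
with at most $m$ rows. Here $\lambda^*$ is the dual highest weight. We may take
the step $\mathcal O_{\le\lambda}$ to be the largest submodule whose weights for
the first factor are lexicographically at most $\lambda$.

By Lemma~\ref{lem:nabla}, a section has cohomology only in the even degree
$-2\ell(\lambda)$, of dimension $d_\lambda^2$. So all connecting maps vanish. The
objects $\cH(\mathcal O_{\le\lambda})$ then filter $\cH(\mathcal O^k)$, with the
cohomologies of the sections as quotients. This proves the dimension formula.

\emph{Step 4: finite generation.} Weights add, so
$\mathcal O_{\le\mu}\,\mathcal O_{\le\lambda}\subset\mathcal O_{\le\lambda+\mu}$.
The induced product of sections is nonzero on highest weight vectors, because
$\mathcal O$ is a domain. A map from the product of the two sections to
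$\nabla(\lambda+\mu)\boxtimes\nabla((\lambda+\mu)^*)$ is determined by its value
on those vectors. So the induced product is a nonzero multiple of the outer
product of two Cartan products.

All but finitely many regular partitions $\nu$ have $\nu_m\ge2$ or
$\nu_j-\nu_{j+1}>6$ for some $j<m$. Such a $\nu$ equals $\lambda+\mu$, with $\mu$
as in Lemma~\ref{lem:cartan} and $\lambda$ a nonzero regular partition. Apply that
lemma to the first factor, and its version for dual weights to the second. It
shows that the cohomology of the section $\nu$ is spanned by products of classes
of smaller internal degree.

By induction along the filtration, every class of sufficiently large internal
degree is a sum of such products. Each internal degree is finite-dimensional, so
the algebra is finitely generated.
\end{proof}

For $m=3$, the partitions $(2)$ and $(1,1)$ give $4+4$ classes in bidegree
$(2,2)$, and $(6)$ gives one class in bidegree $(2,6)$. These match the eight
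quadratic relations and the single sextic relation of the tetrahedral algebra. For
$m=2$, the partition $(6)$ gives the generator of bidegree $(4,6)$ found in
\cite{SV}.

\section{Concluding remarks}

Each ingredient of the proof has a separate role. The central line supplies the
variable $t$ and a framing factor. The even part of $\gl(m|m)$ supplies two copies
of $\gl_m$ with opposite quantum parameters, so that at $\zeta$ its link invariant
is a squared modulus and can count colorings. The bound on hook lengths allows the
odd nilradical to follow the even part to the root of unity.

The argument needs a formula for the number of colorings in terms of quantum
invariants. We have no such formula for the racks of $\mathbb S_4$ and
$\mathbb S_5$, or for the affine racks of orders $5$ and $7$. Whether their knot
polynomials also come from quantum supergroups remains open.

\appendix
\section{A parameter dictionary}

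\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
 & $m=2$ & $m=3$\\
\midrule
Rack $X_m$ & transpositions of $\mathbb S_3$ & a class of $3$-cycles in $\mathbb A_4$\\
$|X_m|=[m]^2$ at $q=\zeta$ & $3$ & $4$\\
Superalgebra & $\gl(2|2)$ & $\gl(3|3)$\\
Dimension of $K$ & $16$ & $512$\\
Dimension of $\NA_m$ & $12$ & $72$\\
Top degree & $4$ & $9$\\
Automorphism parameter & $t=q^{-2\alpha}$ & $t=q^{-2\alpha}$\\
Central crossing scalar & $q^{-2\alpha^2}$ & $q^{-3\alpha^2}$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
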